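\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\title{\textbf{Noncontextual Embeddings of Quantum Mechanics With Many Observables: A Nearly Sharp Bound on the Detection Probability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the \emph{extended semantic realism} (\emph{ESR}) \emph{model} of Garola and Sozzo, quantum probabilities are conditional on detection, and a modified Bell inequality for two dichotomic observables per subsystem limits the detection probability. We consider $m$ observables per subsystem, each with $k$ outcomes, and ask for the largest detection probability at which every quantum experiment admits such a model. For $2\le k\le\ln m$ we prove that it lies between $c(\ln m)^2/(km\ln\ln m)$ and $C(\ln m)^2/(km)$, with universal constants $c$ and $C$. The upper bound follows from a new modified Bell inequality, which is violated in local dimension $O(\ln m)$ and tolerates any fixed fraction of white noise smaller than one. The lower bound follows from an exact local model that works for all states and measurements. In particular, the threshold for dichotomic observables is $(\ln m)^{2+o(1)}/m$. Previously it was known to lie between $4/(m+4)$ and a small negative power of $m$.
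\end{abstract}

\section{Introduction\label{intro}}
Bell's theorem does not exclude local hidden variables if these may also decide whether a particle is detected \cite{p70}. Garola and Sozzo \cite{gs} have made this possibility the basis of an interpretation of quantum mechanics (QM). In their ESR model every observable has an additional \emph{no--registration outcome}, and the quantum rules give probabilities conditional on detection. They consider two dichotomic observables on each of two distant subsystems and obtain a conciliatory result. The standard Bell--Clauser--Horne--Shimony--Holt (BCHSH) inequality holds for microscopic properties, a modified BCHSH inequality holds for the ensemble of all prepared objects, and the quantum predictions hold for the detected ones. The modified inequality restricts the detection probability, and for the singlet state they report the upper bound $2^{-1/4}\approx 0.841$.

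This condition is necessary but not sufficient, and it involves only four observables. One is thus led to ask how large the detection probability can be when many observables have to be accounted for. Let $\eta(m,k)$ be the largest detection probability at which every bipartite quantum experiment, with $m$ observables per subsystem and $k$ outcomes per observable, has an ESR model. In the literature on the detection loophole this is the \emph{critical detection efficiency} of the scenario.

Lower bounds on $\eta(m,k)$ come from models. Massar and Pironio \cite[Theorem 1]{mp03} proved that
\begin{equation}\label{mp}
\eta(m,k)\ge \frac{2}{m+1},
\end{equation}
and left open whether QM attains this value for $m>2$. Cope \cite{c20} proved that $\eta(m,2)\ge 4/(m+4)$. Both models use no property of QM other than no--signalling. Upper bounds come from inequalities. The singlet bound for the BCHSH inequality is $0.828$ \cite{gm87}, Eberhard \cite{e93} reached $2/3$ with $m=2$, and V\'ertesi, Pironio and Brunner \cite{vpb10} reached $0.618$ with $m=4$. Massar \cite{m02} showed that the threshold can decrease exponentially with the dimension, and further constructions are given in \cite{l18,mi22,x23,b26}. These families use exponentially many observables, so that the resulting bounds are at best small negative powers of $m$. For instance, the general bound of Xu \emph{et al.} \cite[Theorem 3]{x23} for dichotomic observables is $\sqrt{\alpha\xi/m}$, with $\alpha$ and $\xi$ positive integers, and cannot fall below $m^{-1/2}$. To our knowledge even the power of $m$ that governs $\eta(m,2)$ has not been determined.

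We prove in this paper that, for $m\ge16$ and $2\le k\le \ln m$,
\begin{equation}\label{main}
\frac{(\ln m)^2}{192\,k\,m\,\ln\ln m}\;\le\;\eta(m,k)\;\le\; C\,\frac{(\ln m)^2}{k\,m},
\end{equation}
where $C$ is a universal constant. For fixed $k$ both sides improve asymptotically on the bounds quoted above, and together they fix $\eta(m,k)$ up to a factor of order $\ln\ln m$. We specify in Sect. \ref{model} what we mean by an ESR model for a finite family of observables. We obtain in Sect. \ref{inequality} a modified Bell inequality for $m$ observables, and insert the quantum predictions into it in Sect. \ref{quantum}, which yields the upper bound. Then we construct in Sect. \ref{construction} the models that yield the lower bound. Finally, we discuss in Sect. \ref{range} what Eq. (\ref{main}) implies for the conciliatory result of \cite{gs}, and what remains open.

\section{ESR models for a finite family of observables\label{model}}
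Let $\Omega$ consist of two distant subsystems $\Omega_1$ and $\Omega_2$. An \emph{experiment} is given by a density operator $\rho$ on ${\mathcal H}_1\otimes{\mathcal H}_2$, by $m$ observables $\{A_{x,a}\}_{a=1}^k$ of $\Omega_1$, and by $m$ observables $\{B_{y,b}\}_{b=1}^k$ of $\Omega_2$, with $x,y=1,\ldots,m$. We allow arbitrary positive operator valued measures, although only projective ones are needed for the upper bound. We call the pairs $e=(x,a)$ and $f=(y,b)$ \emph{properties}, and denote the quantum probabilities by
\begin{equation}
P(e,f)=\Tr\rho(A_e\otimes B_f),\qquad p_e=\Tr\rho(A_e\otimes I),\qquad q_f=\Tr\rho(I\otimes B_f).
\end{equation}

A \emph{microscopic state} assigns to each of the $2m$ observables an outcome in $\{0,1,\ldots,k\}$, where $0$ is the no--registration outcome. It \emph{displays} $e=(x,a)$ if it assigns $a$ to $x$, and similarly for $f$. An \emph{ESR model} is a probability distribution on microscopic states.\footnote{This is the deterministic model of \cite{gs}, restricted to the observables of the experiment. Any further parameter that decides detection is included in the microscopic state.} We write $p^t(e,f)$ for the overall probability that both $e$ and $f$ are displayed, and $p^t(e)$, $p^t(f)$ for the corresponding single probabilities. The model \emph{reproduces the experiment with detection probability} $\eta$ if, for all $e$ and $f$,
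\begin{equation}\label{reproduce}
p^t(e,f)=\eta^2P(e,f),\qquad p^t(e)=\eta\, p_e,\qquad p^t(f)=\eta\, q_f .
\end{equation}
The probabilities involving the outcome $0$ follow by subtraction. They are $\eta(1-\eta)p_e$, $\eta(1-\eta)q_f$ and $(1-\eta)^2$. Thus Eq. (\ref{reproduce}) is equivalent to the product formulas that are inserted into the modified BCHSH inequality in \cite{gs}, with equal detection probabilities. It is also the usual definition of a local model with lossy detectors \cite{mp03,c20}.

Three remarks will be used below.

(i) A subsystem may be allowed to choose its outcome at random, by a rule that depends only on the hidden variable and on its own observable. Indeed, every such rule is a mixture of deterministic ones.

(ii) Suppose that the detection probabilities depend on the observable, as in \cite{gs}, so that $p^t(e,f)=\eta_x\eta'_yP(e,f)$, $p^t(e)=\eta_xp_e$ and $p^t(f)=\eta'_yq_f$. Let $\eta$ be no larger than any of them. If each registered outcome is kept with probability $\eta/\eta_x$ or $\eta/\eta'_y$, and replaced by $0$ otherwise, one gets Eq. (\ref{reproduce}). Hence an upper bound on $\eta$ is an upper bound on the smallest of the $2m$ detection probabilities.

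(iii) There are finitely many microscopic states, hence the statistics of ESR models form a closed set.

By (ii) and (iii), the values of $\eta$ at which a given experiment can be reproduced form an interval $[0,\eta_c]$. The number $\eta(m,k)$ is the infimum of $\eta_c$ over all experiments.

\section{A modified Bell inequality for many observables\label{inequality}}
Let $m\ge16$ and $2\le k\le\ln m$, and put $r=k-1$. We fix a number $V\in(0,1]$, which will be the visibility of the state, and define
\begin{equation}\label{parameters}
\omega^2=\frac6V,\qquad \varepsilon=e^{-\omega^2/2},\qquad
L=\left\lceil\frac{48\ln m}{\varepsilon^2}\right\rceil,\qquad d=\left\lceil\frac{48L}{V}\right\rceil .
\end{equation}
Note that $\varepsilon\le e^{-3}$ and $r<d$. In this section and in the next one, $e=(x,a)$ and $f=(y,b)$ range only over the properties with $a,b\le r$.

We choose the coefficients of the inequality at random.\footnote{Random vectors were used to obtain large Bell violations in \cite{j10}. The strategy of our Prop. 1, which finds nearly orthogonal vectors on one side and uses the near independence of their overlaps with the other side, is modelled on the lower bounds for the Gap--Hamming problem \cite{cr12,v12,s12}. Those bounds were turned into Bell inequalities in \cite{l18}. The comparison of a characteristic function with a Gaussian one, on which the cosine below relies, is familiar from Vogel's nonclassicality criterion \cite{v00}.} For each $x$ let $u_{x,1},\ldots,u_{x,r}$ be a uniformly random orthonormal family in ${\mathbb R}^d$, and for each $y$ let $v_{y,1},\ldots,v_{y,r}$ be another one. For each $f$ let $R_f$ be distributed as the length of a standard Gaussian vector in ${\mathbb R}^d$. All these choices are independent. Then $R_fv_f$ is a standard Gaussian vector, and we set
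\begin{equation}\label{coefficients}
g_{ef}=R_f\langle u_e,v_f\rangle,\qquad M_{ef}=-\cos(\omega g_{ef})-3\varepsilon .
\end{equation}
Clearly $-2\le M_{ef}\le1$. A \emph{block} is a set $X\times Y$, where $X$ consists of $L$ properties belonging to distinct observables of $\Omega_1$, and $Y$ of $L$ properties belonging to distinct observables of $\Omega_2$.

\medskip
\emph{Prop. 1.} \emph{With probability at least $1-m^{-L}$, the sum of the $M_{ef}$ over every block is nonpositive.}

\medskip
\emph{Proof.} Let us fix a block. Since its properties belong to distinct observables, it involves independent uniform unit vectors $u_1,\ldots,u_L$ and independent standard Gaussian vectors $\gamma_1,\ldots,\gamma_L$, with $g_{ij}=\langle u_i,\gamma_j\rangle$. Let $\Pi_i$ be the projection onto the span of $u_1,\ldots,u_{i-1}$. We call the index $i$ \emph{bad} if $\|\Pi_iu_i\|^2>1/\omega^2$.

We first show that few indices are bad. Let us condition on $u_1,\ldots,u_{i-1}$, and let $R$ be an independent radius such that $Ru_i$ is standard Gaussian. Since $\E R^2=d$, Jensen's inequality gives
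\begin{equation}
\E\exp\left(\tfrac14 d\,\|\Pi_iu_i\|^2\right)\le\E\exp\left(\tfrac14\|\Pi_i Ru_i\|^2\right)\le2^{L/2}.
\end{equation}
We have $d/\omega^2\ge8L$. By Markov's inequality, the conditional probability that $i$ is bad is therefore at most $2^{L/2}e^{-2L}\le e^{-L}$. Any given set of $j$ indices is then entirely bad with probability at most $e^{-jL}$. Summing over sets, we find that more than $\varepsilon L/2$ indices are bad with probability at most $2^Le^{-\varepsilon L^2/2}$.

Now let us fix $u_1,\ldots,u_L$ with at most $\varepsilon L/2$ bad indices. We reveal the $g_{ij}$ one at a time, column after column, and in increasing order of $i$ within each column. Given the preceding ones, $g_{ij}$ is Gaussian with some mean $\mu$ and with variance $s_i^2=1-\|\Pi_iu_i\|^2$. The conditional expectation of $\cos(\omega g_{ij})$ is $\cos(\omega\mu)e^{-\omega^2s_i^2/2}$. Whatever the value of $\mu$, its modulus is at most $\sqrt e\,\varepsilon\le2\varepsilon$ if $i$ is not bad, and at most $1$ otherwise. Hence the conditional expectations of the $L^2$ coefficients add up to at most
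\begin{equation}
2\varepsilon L^2+\tfrac12\varepsilon L^2-3\varepsilon L^2=-\tfrac12\varepsilon L^2 .
\end{equation}
The Hoeffding--Azuma inequality \cite{h63} states that a sum of $n$ martingale differences, each conditionally confined to an interval of length $2$, exceeds $t>0$ with probability at most $e^{-t^2/2n}$. With $n=L^2$ and $t=\varepsilon L^2/2$, the sum over the block is positive with probability at most $e^{-\varepsilon^2L^2/8}$.

Adding the two estimates and using Eq. (\ref{parameters}), a given block has a positive sum with probability at most
\begin{equation}
2^{L+1}e^{-\varepsilon^2L^2/8}\le2^{L+1}m^{-6L}.
\end{equation}
There are at most $(mk)^{2L}\le m^{4L}$ blocks, and $2^{L+1}\le m^L$. The statement follows. \hfill$\Box$

\medskip
\emph{Prop. 2.} \emph{If the sum over every block is nonpositive, every ESR model satisfies the} modified Bell inequality
\begin{equation}\label{bell}
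\sum_{e,f}M_{ef}\,p^t(e,f)\;\le\;L\Big(\sum_ep^t(e)+\sum_fp^t(f)\Big).
\end{equation}

\emph{Proof.} By linearity it suffices to consider one microscopic state. Let $X$ and $Y$ be the sets of properties that it displays on the two subsystems. They contain at most one property of each observable. If $|X|\ge L$ and $|Y|\ge L$, the mean of $M_{ef}$ over $X\times Y$ is the average of its means over the blocks contained in $X\times Y$, hence it is nonpositive. Otherwise $M_{ef}\le1$ implies that the left side is at most $|X||Y|\le L(|X|+|Y|)$. \hfill$\Box$

\medskip
No assumption on the detection probabilities, or on their independence, enters Eq. (\ref{bell}). Like the modified BCHSH inequality, it refers to all the objects that are prepared.

\section{The modified inequality and quantum predictions\label{quantum}}
Let us take ${\mathcal H}_1={\mathcal H}_2={\mathbb C}^d$ and the isotropic state
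\begin{equation}\label{state}
\rho=V|\Phi\rangle\langle\Phi|+(1-V)\frac{I}{d^2},\qquad |\Phi\rangle=\frac1{\sqrt d}\sum_{j=1}^d|j\rangle|j\rangle .
\end{equation}
For $a,b\le r$ let $A_e$ and $B_f$ be the projections onto $u_e$ and $v_f$. The $k$-th outcome of each observable corresponds to the remaining subspace. Since the vectors are real,
\begin{equation}\label{predictions}
p_e=q_f=\frac1d,\qquad P(e,f)=\frac{Vd\langle u_e,v_f\rangle^2+1-V}{d^2}.
\end{equation}

\emph{Prop. 3.} \emph{For every $V\in(0,1]$, $m\ge16$ and $2\le k\le\ln m$, the vectors can be chosen so that every ESR model reproducing this experiment has detection probability}
\begin{equation}\label{upper}
\eta\le C_V\frac{(\ln m)^2}{k\,m},\qquad C_V=5\cdot10^5\,V^{-1}e^{15/V}.
\end{equation}

\emph{Proof.} Let us write $\sum_{e,f}M_{ef}P(e,f)=(mr/d)^2Q$, where
\begin{equation}
Q=\frac1{(mr)^2}\sum_{e,f}M_{ef}\left(Vd\langle u_e,v_f\rangle^2+1-V\right),\qquad |Q|\le2d .
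\end{equation}
Each $g_{ef}$ is a standard Gaussian variable $g$, for which $\E\cos(\omega g)=\varepsilon$ and $\E[g^2\cos(\omega g)]=(1-\omega^2)\varepsilon$. Hence
\begin{equation}\label{gain}
\E\left[M_{ef}\,(Vg_{ef}^2+1-V)\right]=(V\omega^2-1)\varepsilon-3\varepsilon=2\varepsilon .
\end{equation}
Moreover, $R_f$ is independent of $u_e$ and $v_f$, and $R_f^2$ has variance $2d$, so that
\begin{equation}
\E\left|d\langle u_e,v_f\rangle^2-g_{ef}^2\right|=\E\left[d\langle u_e,v_f\rangle^2\right]\,\E\left|1-R_f^2/d\right|\le\sqrt{2/d}\le\varepsilon/48 .
\end{equation}
Since $|M_{ef}|\le2$, we get $\E Q\ge2\varepsilon-\varepsilon/24$.

By Prop. 1, the choices for which some block has a positive sum contribute at most $2d\,m^{-L}$ to $\E Q$. From $d\le49L/V$, $\varepsilon\le V$ and $\varepsilon^{-2}\le L/48$ we obtain $2d\le3L^2\varepsilon$. This contribution is thus at most $3L^216^{-L}\varepsilon\le\varepsilon/2$. The remaining choices contribute more than $\varepsilon$. Hence there is a choice for which Eq. (\ref{bell}) holds and $Q>\varepsilon$.

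For this choice we insert Eqs. (\ref{reproduce}) and (\ref{predictions}) into Eq. (\ref{bell}) and find
\begin{equation}
\eta^2\Big(\frac{mr}{d}\Big)^2\varepsilon\le2L\,\eta\,\frac{mr}{d},\qquad\mbox{hence}\qquad\eta\le\frac{2Ld}{\varepsilon\,m\,r}.
\end{equation}
Finally, $r\ge k/2$, $d\le49L/V$ and $L\le49\varepsilon^{-2}\ln m$. As $4\cdot49^3<5\cdot10^5$ and $\varepsilon^{-5}=e^{15/V}$, Eq. (\ref{upper}) follows. \hfill$\Box$

\medskip
Taking $V=1$ we get the upper bound in Eq. (\ref{main}). Any other fixed visibility changes only the constant, and the local dimension is $d=O(\ln m)$ in every case.

\section{Construction of ESR models\label{construction}}
We now show that every experiment can be reproduced at a detection probability close to the one in Eq. (\ref{upper}). The model of Massar and Pironio fixes in advance the outcome of one observable of one subsystem and leaves the others undetected. Cope's model does so for two observables. We will fix the outcomes of $K$ observables, with $K$ almost as large as $(\ln m)^2$. The other subsystem must then accept the preassigned outcomes with a probability that produces the right correlations.\footnote{This use of rejection sampling is standard in models with nondetection, see, \emph{e.g.}, \cite{gg99,mp03}.} Without further information this probability could be as small as $2^{-K}$, which would be useless. The Hilbert space structure allows us to replace $K$ in the exponent by a quantity of order $\sqrt{K\ln K}$.

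We may suppose that ${\mathcal H}_1$ and ${\mathcal H}_2$ have finite dimension. Indeed, compressing the state and the observables to finite--dimensional subspaces approximates the probabilities of any experiment, and remark (iii) applies. We use three standard facts on matrices \cite{bh97,ca10}:

(a) the Golden--Thompson inequality $\Tr e^{H+H'}\le\Tr(e^He^{H'})$ for Hermitian $H$ and $H'$;

(b) the Gibbs inequality $\Tr\sigma H-\Tr\sigma\ln\sigma\le\ln\Tr e^H$ for every density operator $\sigma$;

(c) the operator monotonicity of $\ln t$ and of $t/(1+t)$.

\medskip
Let $E_1,\ldots,E_n$ be operators with $0\le E_t\le I$. For a density operator $\sigma$ and a string $s\in\{0,1\}^n$ we put
\begin{equation}
\mu_\sigma(s)=\prod_{t=1}^n(\Tr\sigma E_t)^{s_t}(1-\Tr\sigma E_t)^{1-s_t}.
\end{equation}
The first step shows that a single distribution dominates many of the $\mu_\sigma$ at once.\footnote{The proof uses the matrix multiplicative weights method \cite{trw05}, which was applied to the prediction of quantum measurements in \cite{a18}. Its step size is inspired by the Soft--Bayes algorithm \cite{o17} and its quantum version \cite{lhl21}. The regret bound of the latter is of order $\sqrt{nd\ln d}$ in dimension $d$. Here we need a bound with no dependence on the dimension, and we get it because only the two outcomes of each measurement have to be predicted.}

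\medskip
\emph{Prop. 4.} \emph{Let $\rho_0$ be a positive definite density operator and let $D>0$. There is a strictly positive probability distribution $\nu$ on $\{0,1\}^n$ such that}
\begin{equation}\label{domination}
\mu_\sigma(s)\le e^{2\sqrt{nD}}\,\nu(s)
\end{equation}
\emph{for every $s$ and every density operator $\sigma\le e^D\rho_0$.}

\medskip
\emph{Proof.} Put $\vartheta=\sqrt{D/n}$. Given $s$, let $F_t=E_t$ if $s_t=1$ and $F_t=I-E_t$ if $s_t=0$. Starting from $H_0=\ln\rho_0$ we define recursively
\begin{equation}
\pi_t=\frac{\Tr(e^{H_{t-1}}F_t)}{\Tr e^{H_{t-1}}},\qquad c_t=\ln\Big(1+\frac\vartheta{\pi_t}\Big),\qquad H_t=H_{t-1}+c_tF_t .
\end{equation}
If $\pi_t=0$, which happens only if $F_t=0$, we put $c_t=0$ instead. The operator $H_{t-1}$ depends only on $s_1,\ldots,s_{t-1}$, hence the two values of $\pi_t$ for $s_t=0$ and $s_t=1$ add up to $1$. Therefore
\begin{equation}
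\nu(s)=\prod_{t=1}^n\frac{\pi_t+\vartheta/2}{1+\vartheta}
\end{equation}
is a strictly positive probability distribution. It does not depend on $\sigma$.

Let $z_t=\Tr\sigma F_t$, so that $\mu_\sigma(s)=\prod_tz_t$. We may suppose that every $z_t$ is positive, hence that every $\pi_t$ is positive. By convexity, $e^{c_tF_t}\le I+(e^{c_t}-1)F_t$. Then (a) gives
\begin{equation}
\Tr e^{H_t}\le\left(1+(e^{c_t}-1)\pi_t\right)\Tr e^{H_{t-1}}=(1+\vartheta)\Tr e^{H_{t-1}},
\end{equation}
so that $\ln\Tr e^{H_n}\le n\vartheta$. By (c), $\sigma\le e^D\rho_0$ implies $\Tr\sigma(\ln\sigma-\ln\rho_0)\le D$. Applying (b) to $H_n$ we thus get
\begin{equation}
\sum_tc_tz_t\le D+n\vartheta .
\end{equation}
The inequality $\ln(1+\xi)\ge2\xi/(2+\xi)$, valid for $\xi\ge0$, gives $c_t\ge\vartheta/(\pi_t+\vartheta/2)$. Using also $\ln\xi\le\xi-1$ we find
\begin{equation}
\sum_t\ln\frac{z_t}{\pi_t+\vartheta/2}\le\sum_t\Big(\frac{c_tz_t}{\vartheta}-1\Big)\le\frac D\vartheta .
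\end{equation}
Hence $\mu_\sigma(s)\le e^{D/\vartheta}(1+\vartheta)^n\nu(s)\le e^{D/\vartheta+n\vartheta}\nu(s)$, which is Eq. (\ref{domination}). \hfill$\Box$

\medskip
We would like to apply Prop. 4 to the states of $\Omega_1$ conditioned on the properties $f$ of $\Omega_2$. With the reduced state as $\rho_0$ this gives $D=\ln(1/q_f)$, which is unbounded. The second step removes the difficulty by keeping only the part of the state that is relevant to a given group of properties. For a positive integer $K$ we write
\begin{equation}
T=2\sqrt{K\ln(6K)} .
\end{equation}

\emph{Prop. 5.} \emph{Let $\lambda>0$, and let $G$ be a nonempty set of at most $K$ properties of $\Omega_1$, all with $p_e\le\lambda$. Suppose that $p_G=\sum_{e\in G}p_e$ is positive, and put $W_G=2p_Ge^T$. There are a probability distribution $\nu$ on $\{0,1\}^G$ and, for every property $f$ of $\Omega_2$ with $q_f>\lambda/2$, a function $\beta_f:\{0,1\}^G\to[0,1]$, such that}
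\begin{align}
W_G\sum_s\nu(s)\,s_e\,\beta_f(s)&=P(e,f)\qquad(e\in G),\label{joint}\\
W_G\sum_s\nu(s)\,\beta_f(s)&=2\min(q_f,p_G).\label{single}
\end{align}

\emph{Proof.} Let $\rho_1$ be the reduced state of $\Omega_1$, and let $\tau_f=\Tr_2[\rho(I\otimes B_f)]$. Then $0\le\tau_f\le\rho_1$, $\Tr\tau_f=q_f$ and $P(e,f)=\Tr\tau_fA_e$. We introduce the positive operators
\begin{equation}
A_G=\sum_{e\in G}A_e,\qquad N=\left(2A_G(I+A_G)^{-1}\right)^{1/2}.
\end{equation}
Clearly $N^2\le2I$ and $N^2\le2A_G$. By (c), $N^2\ge2A_e(I+A_e)^{-1}\ge A_e$ for $e\in G$. Hence $A_e=NE_eN$ with $0\le E_e\le I$, where $E_e=N^{-1}A_eN^{-1}$ and the inverse is taken on the range of $N$.

Put $h_f=2\min(q_f,p_G)$. The two upper bounds on $N^2$ give $\Tr N\tau_fN\le h_f$ and $\Tr N\rho_1N\le2p_G$. On ${\mathcal H}_1\oplus{\mathbb C}$ we can therefore define the density operators
\begin{equation}
\sigma_f=\frac{N\tau_fN}{h_f}\oplus\Big(1-\frac{\Tr N\tau_fN}{h_f}\Big),\qquad
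\rho_0=\Big(\frac{N\rho_1N}{6p_G}\oplus\frac13\Big)+\kappa I,
\end{equation}
where $\kappa$ is fixed by normalization. The bracket in $\rho_0$ has trace at most $2/3$, so $\kappa>0$ and $\rho_0$ is positive definite. Since $p_G\le K\lambda<2Kq_f$, we have $6p_G/h_f\le6K$. It follows that $\sigma_f\le6K\rho_0$.

We extend each $E_e$ by zero to ${\mathcal H}_1\oplus{\mathbb C}$, so that $\Tr\sigma_fE_e=P(e,f)/h_f$. Prop. 4, with $n=|G|$ and $D=\ln(6K)$, supplies a distribution $\nu$ with $\mu_{\sigma_f}\le e^T\nu$ for all the properties $f$ considered. Then
\begin{equation}
\beta_f(s)=\frac{h_f\,\mu_{\sigma_f}(s)}{W_G\,\nu(s)}
\end{equation}
lies in $[0,1]$, because $h_f\le2p_G$. The left sides of Eqs. (\ref{joint}) and (\ref{single}) equal $h_f\Tr\sigma_fE_e$ and $h_f$, as required. \hfill$\Box$

\medskip
The last step combines these groups into an exact model.

\medskip
\emph{Prop. 6.} \emph{Let $m\ge16$ and $k\ge2$. Every experiment is reproduced by an ESR model with detection probability}
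\begin{equation}\label{lower}
\eta=\frac{(\ln m)^2}{192\,k\,m\,\ln\ln m}.
\end{equation}

\emph{Proof.} Let $K=\lfloor(\ln m)^2/(32\ln\ln m)\rfloor$. If $K=0$, the value in Eq. (\ref{lower}) is smaller than $1/(6km)$, and the statement follows from Eq. (\ref{mp}). Let then $K\ge1$. The value in Eq. (\ref{lower}) is at most $K/(3km)$, so by remark (ii) it suffices to construct a model with $\eta=K/(3km)$. Since $\ln\ln m\ge1$, we have $\ln(6K)\le2\ln\ln m$ and $K\le(\ln m)^2/32$. Moreover $(\ln m)^4\le76\sqrt m$. Hence
\begin{equation}\label{sizes}
e^T\le\sqrt m,\qquad12K^2\le\sqrt m .
\end{equation}

Properties of quantum probability zero will never be displayed, and we disregard them. Any other property has \emph{level} $j$ if its probability lies in $(2^{-j-1},2^{-j}]$, with $j=0,1,\ldots$. For each outcome $a$ and each level $j$ we divide the properties $(x,a)$ of level $j$ into groups of size $K$ and at most one smaller group. For each such group $G$ and each outcome $b$, we apply Prop. 5 with $\lambda=2^{-j}$ and introduce the following \emph{strategy}, with \emph{weight} $W_G$.

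\begin{itemize}
\item A string $s$ is drawn according to $\nu$ and is known to both subsystems.
\item On $\Omega_1$, the observable $x$ yields $a$ if $e=(x,a)$ belongs to $G$ and $s_e=1$. Otherwise it yields $0$.
\item On $\Omega_2$, the observable $y$ yields $b$ with probability $\beta_f(s)$ if $f=(y,b)$ has level at most $j$. In all other cases it yields $0$.
\end{itemize}

We introduce a second family of strategies by exchanging the subsystems, and by replacing ``level at most $j$'' with ``level less than $j$''.

Let $J(e,f)$ be the sum, over all strategies, of the weight times the probability of displaying $e$ and $f$. Let $J(e)$ and $J(f)$ be defined likewise, and let $Z$ be the sum of the weights. A pair $(e,f)$ can be displayed by only one strategy. This belongs to the first family if the level of $f$ does not exceed that of $e$, and to the second family otherwise. Thus Eq. (\ref{joint}) gives
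\begin{equation}\label{exact}
J(e,f)=P(e,f).
\end{equation}

Next we estimate $J(f)$ for a property $f=(y,b)$ of level $i$. For each of the $k$ values of $a$ there are three contributions.

(1) In the first family there are at most $m/K$ groups of size $K$. By Eq. (\ref{single}) each contributes at most $2q_f$.

(2) In the first family there is at most one smaller group at each level $j\ge i$. By Eq. (\ref{single}) these contribute at most $\sum_{j\ge i}2K2^{-j}\le8Kq_f$ in total.

(3) In the second family $f$ belongs to one group. This contributes at most its weight, hence at most $2K2^{-i}e^T\le4Ke^Tq_f$.

\noindent
The same estimates hold with the subsystems exchanged. Since $k(2m/K+8K+4Ke^T)\le3km/K=1/\eta$ by Eq. (\ref{sizes}), we obtain
\begin{equation}\label{marginals}
\eta J(e)\le p_e,\qquad\eta J(f)\le q_f .
\end{equation}
Furthermore $\sum_ep_e=\sum_fq_f=m$, and each group is used in $k$ strategies. Therefore $Z\le4kme^T$, and Eq. (\ref{sizes}) gives $\eta^2Z\le1/27$. We also have $2\eta\le1/3$.

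We can now describe the model. Each of the above strategies is followed with probability $\eta^2$ times its weight. With probability $\eta$, the subsystem $\Omega_2$ always yields $0$, while on $\Omega_1$ the observable $x$ yields $a$ with probability $p_e-\eta J(e)$, where $e=(x,a)$, and yields $0$ otherwise. This is a legitimate rule, because by Eq. (\ref{marginals}) these numbers lie in $[0,p_e]$. With probability $\eta$ the same is done with the subsystems exchanged. With the remaining probability $1-\eta^2Z-2\eta\ge0$, all observables yield $0$.

By remark (i) this is an ESR model. By Eq. (\ref{exact}) it has $p^t(e,f)=\eta^2P(e,f)$. Finally, $p^t(e)=\eta^2J(e)+\eta(p_e-\eta J(e))=\eta p_e$, and similarly $p^t(f)=\eta q_f$. \hfill$\Box$

\section{The range of the conciliation\label{range}}
Props. 3 and 6 together prove our main result.

\medskip
\emph{Theorem.} \emph{For $m\ge16$ and $2\le k\le\ln m$, Eq. (\ref{main}) holds with $C=5\cdot10^5e^{15}$. The lower bound holds for all states and all generalized measurements, in any dimension. The upper bound is achieved by projective measurements on a maximally entangled state of local dimension $O(\ln m)$. It persists, with a different constant, at every fixed positive visibility.}

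\medskip
Let us return to the three levels of description in \cite{gs}. In the models of Sect. \ref{construction} one may give every undetected observable an arbitrary microscopic value in $\{1,\ldots,k\}$, and let the microscopic value of a detected observable be its outcome. All standard Bell inequalities then hold for the microscopic values. All modified inequalities hold for the prepared objects, and the quantum predictions hold exactly for the detected ones. For dichotomic observables we can thus draw the following conclusions.

(a) If $\eta\le(\ln m)^2/(384\,m\ln\ln m)$, the three levels can be reconciled in every experiment with $m$ observables per subsystem.

(b) If $\eta>C(\ln m)^2/(2m)$, there is an experiment in which they cannot be reconciled. By remark (ii), this remains true if the detection probability depends on the observable and always exceeds this value.

(c) As $\eta\to0$, the least number of observables per subsystem that is needed to exclude an ESR model with detection probability $\eta$ is $\eta^{-1}(\ln\eta^{-1})^{2+o(1)}$. A maximally entangled state of $\log_2\ln\eta^{-1}+O(1)$ qubits per subsystem suffices.\footnote{One may round $d$ up to a power of two in Eq. (\ref{parameters}). This affects only the constant in Prop. 3.}

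The Theorem also bears on the question left open by Massar and Pironio. For a bounded number of outcomes their bound is attained up to logarithmic factors, but it is not attained up to a constant factor, since $m\,\eta(m,k)\to\infty$. The same is true of Cope's bound, regarded as a bound for QM. Furthermore, Prop. 6 cannot follow from no--signalling alone, so that dichotomic quantum correlations are less resistant to nondetection than general no--signalling ones by an unbounded factor.\footnote{An elementary counting argument shows this. Take uniform binary outcomes with $a\oplus b=\phi(x,y)$, for a random Boolean function $\phi$, and let $\ell=\lceil2\log_2m\rceil+3$. The probability that $\phi$ has the form $a_x\oplus b_y$ on some $\ell\times\ell$ submatrix is at most $m^{2\ell}2^{2\ell-\ell^2}<1$. If there is no such submatrix, the sets of detected observables in any microscopic state that occurs satisfy $|X||Y|\le\ell(|X|+|Y|)$. Averaging gives $\eta\le2\ell/m$, which is of order $(\ln m)/m$.}

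Some limits of our result should be stated. The constants have not been optimized, and both improvements are asymptotic. In particular, the upper bound is smaller than $1$ only when $m$ is of order $10^{15}$ or more for $k=2$, and the observables are obtained by a probabilistic argument. Prop. 6 provides a model for each finite experiment, not a single model for all the observables of a system. For $k>\ln m$, monotonicity in $k$ and Eq. (\ref{mp}) give only $2/(m+1)\le\eta(m,k)\le2C(\ln m)/m$. Finally, the two sides of Eq. (\ref{main}) still differ by a factor of order $\ln\ln m$. This factor comes from the value $D=\ln(6K)$ in Prop. 5, and we do not know whether it can be removed.

\end{document}
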